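\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title{\bf Equations and Syzygies of the\\ Universal Kummer Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

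\begin{document}
\maketitle

\begin{abstract}
\noindent Ren, Sam, Schrader and Sturmfels conjectured that $78$ polynomials generate the prime ideal of the universal Kummer threefold over the reflection representation of type $\rE_7$. We prove this conjecture, find all bigraded Betti numbers, and show that the coordinate ring is normal. Over the G\"opel variety, we construct the missing quartic equations. Over the Satake hypersurface, we show that equations of degree less than $28$ in the theta functions cannot define the family, even as a set.
\end{abstract}

\tableofcontents

\section{Introduction}

The Kummer threefold of a smooth plane quartic curve is the singular locus of a quartic hypersurface in $\PP^7$, its {\em Coble quartic}. Ren, Sam, Schrader and Sturmfels \cite{RSSS} let these two varieties move over three bases of dimension six. The bases are the projectivized reflection representation $\PP^6$ of $W(\rE_7)$, the G\"opel variety $\mathcal{G}\subset\PP^{14}$, and the Satake hypersurface $\mathcal{S}\subset\PP^7$. They found the prime ideal of the universal Coble quartic in each case \cite[\S4, Corollary 5.3, Theorem 7.1]{RSSS}. The same problem for the three universal Kummer threefolds
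\[
\cK_3^{\rm flex}\subset\PP^6\times\PP^7,\qquad
\cK_3^{\rm gopel}\subset\mathcal{G}\times\PP^7,\qquad
\cK_3(2,4)\subset\mathcal{S}\times\PP^7
\]
was left open.

Our main result, Theorem~\ref{thm:main}, solves it for $\cK_3^{\rm flex}$. The prime ideal is minimally generated by $8$ polynomials of bidegree $(7,3)$ and $70$ of bidegree $(6,4)$, as predicted by \cite[Conjecture 8.1]{RSSS}. We also obtain the syzygies. The coordinate ring is normal, and its minimal free resolution has ranks $1,78,120,64,24,3$. Each generator can be read off from the Coble quartic $F(c,x)$, which has bidegree $(7,4)$ on $\PP^6\times\PP^7$.

\begin{example}\rm
Fifteen generators are the derivatives $\partial F/\partial x_\sigma$ and $\partial F/\partial c_i$. For another one, split the coordinates on $\PP^7$ into $x^+=(x_{ij0})$ and $x^-=(x_{ij1})$. The restriction of $F$ to $x^-=0$ factors as $c_1K(c,x^+)$, where $K$ is the equation of a Kummer surface. Then $K(c,x^+)-K(c,x^-)$ is a generator. Its translates under $W(\rE_7)$ give $63$ generators, one for each positive root, and this completes the list. \qed
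\end{example}

We build on the work of Gruson, Sam and Weyman \cite[\S6]{GSW}, who described a general Kummer threefold as a degeneracy locus and resolved its ideal sheaf. The difficulty for the universal family is that the degeneracy loci grow over the reflection arrangement, and might contribute extra components. The analogous conjecture for $(3,3)$-polarized abelian surfaces is in fact false: Hollering, Lotter, Pavlov and Sturmfels \cite{HLPS} showed that $303$ generators are needed in place of the expected $93$.

Section~\ref{sec:forms} states the main theorem and the results that we quote. Section~\ref{sec:trans} contains the key step, a transversality estimate along all flats of the $\rE_7$ arrangement. The proof is completed in Section~\ref{sec:res}. It needs no machine computation beyond the quoted results.

Section~\ref{sec:gopel} turns to $\cK_3^{\rm gopel}$. It was noted in \cite[\S8]{RSSS} that some quartics must be added to the Coble derivatives, and their construction was posed as a problem. We describe all equations of degree at most four in $x$. The Heisenberg invariant quartics among them are the vector fields on the cone over $\mathcal{G}$, and we give explicit ones of bidegree $(6,4)$.

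Section~\ref{sec:cusp} treats $\cK_3(2,4)$. Van Geemen \cite{Gee} showed that the list of generators proposed in \cite[Conjecture 8.6]{RSSS} is incomplete, by finding equations of bidegree $(12,4)$. Further equations appear in \cite{DPSM,GSM}. All of these have degree at most four in $x$. We prove that no enlargement of the list by such equations can succeed, since degree at least $28$ is required. We do not determine full sets of generators over $\mathcal{G}$ or $\mathcal{S}$.

\section{From four-forms to the $78$ equations}\label{sec:forms}

Let $V=\C^8$ have coordinates $x_\sigma$, for $\sigma\in\F_2^3$. The Heisenberg group $H\subset{\rm SL}(V)$ is generated by the operators
\begin{equation}\label{eq:heis}
x_\sigma\mapsto(-1)^{\sigma\cdot\epsilon'}x_{\sigma+\epsilon},\qquad (\epsilon,\epsilon')\in\F_2^6\setminus\{0\}.
\end{equation}
Write $a_1,\dots,a_8$ for $x_{000},x_{100},x_{010},x_{110},x_{001},x_{101},x_{011},x_{111}$, and abbreviate wedge products by $a_{ij}$ and $a_{ijkl}$. The space $\fh$ of $H$-invariants in $\fp=\ext^4V^*$ has the basis
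\[
\begin{array}{lll}
h_1=a_{1234}+a_{5678},&h_2=a_{1256}+a_{3478},&h_3=a_{1357}+a_{2468},\\
h_4=a_{1467}+a_{2358},&h_5=a_{1368}+a_{2457},&h_6=a_{1458}+a_{2367},\\
h_7=a_{1278}+a_{3456}.
\end{array}
\]
We write its elements as $c=\sum c_ih_i$. It is known that $\fg=\fsl(V)\oplus\fp$ is a $\Z/2$-graded Lie algebra of type $\rE_7$, that $\fh$ is a Cartan subalgebra, and that each element of $W(\rE_7)$ is induced by an element of ${\rm SL}(V)$; see \cite{Vin} and \cite[\S6]{BBFM}. The Killing form on $\fp$ is a multiple of the wedge pairing.

The grading involution is $-1$ on $\fh$, so it exchanges the root spaces $\fg_{\pm\alpha}$. Hence $\fg_\alpha\oplus\fg_{-\alpha}$ has a basis $k_\alpha\in\fsl(V)$, $p_\alpha\in\fp$ with
\begin{equation}\label{eq:roots}
k_\alpha\cdot c=\alpha(c)\,p_\alpha,\qquad
\fsl(V)=\bigoplus_{\alpha>0}\C k_\alpha,\qquad
\fp=\fh\oplus\bigoplus_{\alpha>0}\C p_\alpha .
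\end{equation}
The last sum is orthogonal. The group $H$ fixes $\fh$, so it preserves each line $\C k_\alpha$. Now $\fsl(V)$ is the sum of the $63$ non-trivial characters of $H$, with eigenvectors \eqref{eq:heis}. We may therefore take the $k_\alpha$ to be the operators \eqref{eq:heis}.

\begin{proposition}[{\cite[\S6.1]{GSW}}]\label{prop:gsw}
Let $Q$ be a vector space of dimension $7$, let $d=\det Q$, and let $A$ be the coordinate ring of $\ext^3Q^*$. There is a semi-invariant $f\in A$ of degree $7$, spanning $d^3$. Its partial derivatives generate the prime ideal of a ${\rm GL}(Q)$-orbit closure $O_4$ of codimension $4$. The minimal free resolution of $O_4$ has length $4$, with terms
\[
A,\quad \ext^4Q\otimes d^2\otimes A(-6),\quad \fsl(Q)\otimes d^3\otimes A(-7),\quad
\ext^2Q\otimes d^4\otimes A(-10),\quad Q\otimes d^5\otimes A(-12).
\]
\end{proposition}

There are finitely many orbits in $\ext^3Q^*$, and those in the boundary of $O_4$ have codimension at least $7$. Thus $O_4$ is Cohen--Macaulay and regular in codimension one, so it is normal.

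From now on $Q$ is the rank $7$ quotient bundle on $\PP^7=\PP(V)$, with fiber $V/x$ at $x$. For $v\in\fp$, the contraction $\iota_xv$ is a section of $\ext^3Q^*(1)$. Since $\det Q=\cO(1)$, the expression $\Phi(v,x)=f(\iota_xv)$ is an ${\rm SL}(V)$-invariant polynomial of bidegree $(7,4)$. Its restriction $F(c,x)$ to $\fh\times V$ is the Coble quartic of \cite[Remark 4.2]{RSSS}. Consider the scheme
\[
D\,=\,\{(c,x)\in\fh\times\PP^7:\ \iota_xc\in O_4\}.
\]
It is defined by the directional derivatives $\partial_w\Phi(c,x)$ for $w\in\fp$. For $w=a_{ijkl}$ these are the polynomials of bidegree $(6,4)$ in \cite[Conjecture 8.1]{RSSS}. For general $c$, the fiber $D_c$ is a Kummer threefold \cite[\S6.2]{GSW}. The variety $\cK_3^{\rm flex}\subset\PP(\fh)\times\PP^7$ is the closure of the union of these general fibers. Let $I\subset T=\C[c,x]$ be its prime ideal.

For each positive root $\alpha$, set
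\[
F_\alpha\,=\,\sum_\sigma(k_\alpha x)_\sigma\frac{\partial F}{\partial x_\sigma}.
\]
By \eqref{eq:roots} and the invariance of $\Phi$, we have $F_\alpha=-\alpha(c)\,\partial_{p_\alpha}\Phi(c,x)$. Thus $G_\alpha=F_\alpha/\alpha$ is a polynomial. The $7+63$ quartics $\partial F/\partial c_i$ and $G_\alpha$ span the same space as the $\partial_w\Phi$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[\rm(a)] The prime ideal $I$ is minimally generated by the $78$ polynomials $\partial F/\partial x_\sigma$, $\partial F/\partial c_i$ and $G_\alpha$. In particular, \cite[Conjecture 8.1]{RSSS} is true.
\item[\rm(b)] The minimal free resolution of $T/I$ has the following terms after $T$. Here $(a,b)^m$ stands for $T(-a,-b)^{\oplus m}$.
\[
\begin{array}{c|c|llll}
\text{step}&\text{rank}&\multicolumn{4}{c}{\text{summands}}\\ \hline
1&78&(6,4)^{70}&(7,3)^8\\
2&120&(6,5)^{56}&(7,4)^{64}\\
3&64&(6,6)^{28}&(7,5)^8&(10,6)^{28}\\
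4&24&(6,7)^8&&(10,7)^8&(12,7)^8\\
5&3&(6,8)&&(10,8)&(12,8)
\end{array}
\]
\item[\rm(c)] The ring $T/I$ is normal, of dimension $11$ and depth $10$. The variety $\cK_3^{\rm flex}$ is normal and locally Cohen--Macaulay.
\item[\rm(d)] The family $\cK_3^{\rm flex}\to\PP^6$ is flat precisely over the complement of the $1260$ flats of type $\rA_3$ in the reflection arrangement.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Since $\Phi$ is defined over $\mathbb{Q}$, the theorem holds over every field of characteristic zero. Let $C$ and $X$ be the hyperplane classes of $\PP^6$ and $\PP^7$. The alternating sum of $(aC+bX)^4/24$ over the table gives the multidegree
\[
[\cK_3^{\rm flex}]\,=\,210\,C^4+480\,C^3X+420\,C^2X^2+168\,CX^3+24\,X^4 .
\]
If we forget the degree in $c$, and cancel $64$ summands in degree $4$ and $8$ summands in degree $5$, we recover the Betti numbers $1,14,48,56,24,3$ of \cite[Remark 2.1]{RSSS}. \qed
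\end{remark}

\section{Transversality along the reflection arrangement}\label{sec:trans}

This section is devoted to the following statement.

\begin{theorem}\label{thm:normal}
The scheme $D$ is integral, normal and Cohen--Macaulay, of codimension $4$ in $\fh\times\PP^7$. Hence $I$ is the ideal of all polynomials that vanish on $D$.
\end{theorem}

We shall show that $D$ is a smooth pullback of $O_4$ outside a small set. For $x\in\PP^7$ put
\[
E_x\,=\,\{y\in\fp:\iota_xy=0\}\,=\,\ext^4(V/x)^* .
\]
This subspace is isotropic of dimension $35$, so $E_x^\perp=E_x$. For a root subsystem $R$, let $P(R)$ be the span of the $p_\alpha$ with $\alpha\in R$, and define the closed set
\[
\Sigma(R)\,=\,\{x\in\PP^7:E_x\cap P(R)\neq0\}.
\]
The roots that vanish at $c$ form a subsystem $R_c$. Such subsystems are called {\em parabolic}. They correspond to the flats of the arrangement, which are listed in \cite[Table 2]{RSSS}.

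Fix $x_0\in V\setminus\{0\}$ and consider the map
\[
\mu\colon{\rm SL}(V)\times\fh\to\ext^3(V/x_0)^*,\qquad(g,c)\mapsto\iota_{x_0}(g^{-1}c).
\]
The scheme $\mu^{-1}(O_4)$ is the preimage of $D$ under the smooth surjection $(g,c)\mapsto(c,gx_0)$.

\begin{lemma}\label{lem:smooth}
Let $x=gx_0$. If $x\notin\Sigma(R_c)$, then $\mu$ is smooth at $(g,c)$. If $E_x\cap(\fh\oplus P(R_c))=0$, then $\mu(\,\cdot\,,c)$ is smooth at $g$.
\end{lemma}

\begin{proof}
The differential of $\mu$ is surjective when $\fsl(V)c+\fh+E_x=\fp$. By \eqref{eq:roots}, the orthogonal complement of this sum is $P(R_c)\cap E_x$. For the second statement, omit the summand $\fh$.
\end{proof}

Let $R$ be parabolic, with irreducible components $R_i$. The root spaces of $R_i$ generate a simple subalgebra $\fg_i$. Its subspace $\fp_i=\fg_i\cap\fp$ is spanned by $P(R_i)$ and the coroots of $R_i$.

\begin{lemma}\label{lem:split}
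We have $E_x\cap(\fh\oplus P(R))=\bigoplus_i(E_x\cap\fp_i)$. Hence $\Sigma(R)=\bigcup_i\Sigma(R_i)$.
\end{lemma}

\begin{proof}
Let $y\in E_x$ and $z\in\fp$. The stabilizer of the line $x$ in $\fsl(V)$ is the orthogonal complement of $\mathfrak{n}=\{x\otimes\xi:\xi(x)=0\}$. The element $x\otimes\xi$ sends $y$ to $-\xi\wedge\iota_xy=0$. By invariance of the Killing form, $[y,z]$ is orthogonal to $\mathfrak{n}$. So it stabilizes the line $x$, and
\begin{equation}\label{eq:inner}
[[y,z],y]\in E_x .
\end{equation}
Moreover, $y$ is nilpotent, since a one-parameter subgroup of ${\rm SL}(V)$ scales $E_x$ by $t^4$.

Suppose that $y$ also lies in $\fh\oplus P(R)$. Write $y=y_0+\sum y_i$, where $y_i\in\fp_i$ and $y_0\in\fh$ is annihilated by $R$. Nilpotence of $y$ implies that $y_0=0$ and that each $y_i$ is nilpotent. The Jacobson--Morozov theorem gives $z_i\in\fg_i$ with $[[y_i,z_i],y_i]=2y_i$, and we may replace $z_i$ by its component in $\fp$. The $\fg_i$ commute, so $[[y,z_i],y]=2y_i$. Now \eqref{eq:inner} shows $y_i\in E_x$.
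\end{proof}

To treat the irreducible subsystems we use Klein's coordinates from line geometry. Split $V=V_+\oplus V_-$, with coordinates $a_1,\dots,a_4$ and $a_5,\dots,a_8$, and identify the summands by $a_i\leftrightarrow a_{i+4}$. Equip $L=\ext^2V_+^*$ with the wedge pairing. Then $\fsl(V_\pm)=\mathfrak{so}(L)$ and $L\otimes L\subset\fp$. Suitable multiples of
\[
a_{12}\pm a_{34},\qquad a_{13}\pm a_{24},\qquad a_{14}\pm a_{23}
\]
form an orthonormal basis $\xi_1,\dots,\xi_6$ of $L$. The tensors $\xi_j\otimes\xi_j$ are proportional to $h_2\pm h_7$, $h_3\pm h_5$ and $h_6\pm h_4$. We can thus write
\[
c\,=\,c_1h_1+\sum_{j=1}^6\lambda_j\,\xi_j\otimes\xi_j .
\]
Let $A_{ij}\in\mathfrak{so}(L)$ send $\xi_j\mapsto\xi_i$, $\xi_i\mapsto-\xi_j$, and the other basis vectors to zero. Then
\[
(A_{ij},\pm A_{ij})\cdot c\,=\,(\lambda_j\mp\lambda_i)\,(\xi_i\otimes\xi_j\pm\xi_j\otimes\xi_i).
\]
By \eqref{eq:roots}, the map $c\mapsto k\cdot c$ has rank one only if $k$ is a multiple of some $k_\alpha$. So, up to scalars, $\lambda_j\mp\lambda_i$ is a root $\alpha$ with $p_\alpha=\xi_i\otimes\xi_j\pm\xi_j\otimes\xi_i$. These roots form the parabolic subsystem $\rD_6$ of roots vanishing at $h_1$. The space $P(\rD_6)$ consists of the $6\times6$-matrices with zero diagonal. In the same way, $c_1$ is proportional to a root, whose operator is $\pm1$ on $V_\pm$.

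For $x^+\in V_+\setminus\{0\}$, the space $\Pi(x^+)=\{\xi\in L:\iota_{x^+}\xi=0\}$ is isotropic of dimension three. This identifies $\PP(V_+)$ with one of the two families of such subspaces. Let $x=x^++x^-$ with both summands non-zero. The two parts of $\iota_x$ map $L\otimes L$ to different summands of $\ext^3V^*$, so
\begin{equation}\label{eq:klein}
E_x\cap(L\otimes L)\,=\,\Pi(x^+)\otimes\Pi(x^-).
\end{equation}
Let $L_r$ be the span of $\xi_1,\dots,\xi_r$, and let $\rD_r$ consist of the roots involving only $\lambda_1,\dots,\lambda_r$.

\begin{proposition}\label{prop:sigma}
Every parabolic subsystem $R$ satisfies $\dim\Sigma(R)\le{\rm rank}(R)+1$.
\end{proposition}

\begin{proof}
The bound is trivial in rank at least $6$. By Lemma~\ref{lem:split}, we may assume that $R$ is irreducible of rank at most $5$. Then $R$ is conjugate to a connected subdiagram of the Dynkin diagram. Each of the types $\rA_1,\dots,\rA_4,\rD_4,\rD_5$ forms a single orbit \cite[Table 2]{RSSS}. Of the three subdiagrams $\rA_5$, two lie in the subdiagram $\rD_6$, and the third is conjugate to one of these inside $\rA_6$. Since $\rA_2,\rA_3\subset\rD_3$ and $\rA_4,\rD_4\subset\rD_5$, it suffices to prove
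\[
\Sigma(\rA_1)=\emptyset,\quad\ \dim\Sigma(\rD_3)\le3,\quad\ \dim\Sigma(\rD_5)\le5,\quad\ \Sigma(\rA_5)\ne\PP^7\ \text{ for }\rA_5\subset\rD_6 .
\]

{\it Case $\rA_1$.} The two-forms $\xi_1,\xi_2$ are independent and non-degenerate. Hence the equation $\iota_x(\xi_1\otimes\xi_2+\xi_2\otimes\xi_1)=0$ forces $x^+=x^-=0$.

In the other cases we may ignore the threefolds $\PP(V_\pm)$. By \eqref{eq:klein}, we are looking for non-zero matrices $M$ in $P(R)\cap(\Pi(x^+)\otimes\Pi(x^-))$.

{\it Case $\rD_3$.} Isotropic subspaces of $L_3$ have dimension at most one. So $M=w\otimes w'$ with $w,w'\in L_3$ isotropic. Each of these vectors has at least two non-zero coordinates. Their supports meet, so the diagonal of $M$ is not zero. Hence no $M$ exists.

{\it Case $\rD_5$.} The spaces $\Pi^\pm=\Pi(x^\pm)\cap L_5$ are isotropic of dimension two, and each isotropic plane in $L_5$ arises from exactly one point of $\PP^3$. Take $x^+$ general. Then the coordinate functions $\ell_1,\dots,\ell_5$ on $\Pi^+$ are pairwise independent. Indeed, $\ell_1,\ell_2$ are independent on the span of $\xi_1+\sqrt{-1}\,\xi_3$ and $\xi_2+\sqrt{-1}\,\xi_4$, and similarly for the other pairs.

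Choose a basis $w_1,w_2$ of $\Pi^+$ and write $M=w_1\otimes w_2'-w_2\otimes w_1'$ with $w_j'\in\Pi^-$. The vanishing of the diagonal says that $w_j'=tw_j$ for a non-zero matrix $t={\rm diag}(t_1,\dots,t_5)$. Since $\Pi^-$ is isotropic,
\[
t_1^2\ell_1^2+\dots+t_5^2\ell_5^2\,=\,0 .
\]
Any three of the binary quadrics $\ell_i^2$ are independent. So the solutions $t$ form a curve in $\PP^4$, and each has at least four non-zero entries. Therefore $t$ is injective on $\Pi^+$, and $\Pi^-=t\Pi^+$. We conclude that $x^-$ is confined to a curve.

The same holds with $x^+$ and $x^-$ exchanged. A hypersurface in $\PP^3\times\PP^3$ dominates some factor with fibers of dimension at least two. Hence the pairs $(x^+,x^-)$ for which $M$ exists form a set of dimension at most $4$, and $\dim\Sigma(\rD_5)\le5$.

{\it Case $\rA_5$.} The roots are $\varepsilon_i\lambda_i-\varepsilon_j\lambda_j$, for a diagonal matrix of signs $\varepsilon$. The matrix $M'=(1\otimes\varepsilon)M$ is symmetric with zero diagonal. So it lies in the symmetric square of $\Pi(x^+)\cap\varepsilon\Pi(x^-)$. For general $x$ this intersection has dimension at most one. Then $M'=w\otimes w$, and the diagonal shows that $w=0$.
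\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $\Sigma=\{(c,x):x\in\Sigma(R_c)\}$. A flat of rank $r$ has dimension $7-r$ in $\fh$, so Proposition~\ref{prop:sigma} gives $\dim\Sigma\le8$. By Lemma~\ref{lem:smooth}, the scheme $D\setminus\Sigma$ is normal of pure dimension $10$.

Locally, $D$ is the preimage of $O_4$ under a morphism to affine space. So all its components have dimension at least $10$, and none lies in $\Sigma$. Thus $D$ has pure codimension $4$. By generic perfection \cite[\S3]{BV}, the resolution of a Cohen--Macaulay subvariety of affine space stays exact under any pullback to a smooth variety that preserves the codimension. Hence $D$ is Cohen--Macaulay. It is normal outside a set of codimension at least two, so it is normal by Serre's criterion.

Finally, $D$ is stable under scaling $c$ and contains $\{0\}\times\PP^7$. So it is connected, and therefore integral. Its general fiber is the Kummer threefold, which gives the last assertion.
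\end{proof}

\section{The minimal free resolution}\label{sec:res}

We now pass from sheaves to modules. For a sheaf $\mathcal{F}$ on $\fh\times\PP^7$, write ${\rm H}^j_*(\mathcal{F})=\bigoplus_n{\rm H}^j(\mathcal{F}(n))$. The symbol $[a]$ records that generators have degree $a$ in $c$. Let $\Omega^p$ denote the pullback of $\Omega^p_{\PP^7}$. By Bott's formula, ${\rm H}^j_*(\Omega^p)=0$ for $1\le j\le6$ and $j\neq p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(a)--(c)}]
Let $\mathcal{I}_D$ be the ideal sheaf of $D$. Theorem~\ref{thm:normal} says that $I={\rm H}^0_*(\mathcal{I}_D)$. Since $\ext^pQ=\Omega^{7-p}(8-p)$, Proposition~\ref{prop:gsw} pulls back to an exact sequence
\begin{equation}\label{eq:res1}
0\to\Omega^6[12]\to\Omega^5[10]\to\fsl(Q)(-4)[7]\to\Omega^3[6]\to\mathcal{I}_D\to0 .
\end{equation}
We shall replace the middle term by sums of line bundles. Put $\mathcal{N}=\mathcal{H}om(Q,V)(-4)[7]$. There are exact sequences
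\[
0\to\mathcal{N}\to\cO(-4)^{64}[7]\xrightarrow{\ \pi\ }\cO(-3)^8[7]\to0,\qquad
0\to\cO(-5)^8[7]\to\mathcal{N}\to\fsl(Q)(-4)[7]\to0 .
\]
Here $\pi$ evaluates an endomorphism of $V$ at $x$. The kernel in the second sequence consists of the endomorphisms $x\otimes\xi-\xi(x)\,{\rm id}$ with $\xi\in V^*$. These are the ones that kill $x$ and induce a scalar on $V/x$.

Since ${\rm H}^1_*(\Omega^3)=0$, the composite map $\mathcal{N}\to\Omega^3[6]$ extends to $\phi\colon\cO(-4)^{64}[7]\to\Omega^3[6]$. The map $(\phi,\pi)$ has the same kernel and cokernel as $\mathcal{N}\to\Omega^3[6]$. The fiber product of $\mathcal{N}$ and $\Omega^5[10]$ over $\fsl(Q)(-4)[7]$ maps onto this kernel, with kernel $\Omega^6[12]$. The fiber product is an extension of $\Omega^5[10]$ by $\cO(-5)^8[7]$. It splits because ${\rm Ext}^1(\Omega^5,\cO(-5))={\rm H}^1(\Omega^2(3))=0$. All maps can be chosen homogeneous in $c$, and we obtain the exact sequence
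\begin{equation}\label{eq:res2}
0\to\Omega^6[12]\to
\begin{matrix}\Omega^5[10]\\ \oplus\\ \cO(-5)^8[7]\end{matrix}
\to\cO(-4)^{64}[7]\to
\begin{matrix}\Omega^3[6]\\ \oplus\\ \cO(-3)^8[7]\end{matrix}
\to\mathcal{I}_D\to0 .
\end{equation}

Number its four bundles $\mathcal{E}_1,\dots,\mathcal{E}_4$ from the right. Then ${\rm H}^j_*(\mathcal{E}_i)=0$ for $1\le j\le i$. By descending induction on $i$, the image of $\mathcal{E}_i$ has the same property. Hence \eqref{eq:res2} stays exact under ${\rm H}^0_*$, and ${\rm H}^1_*(\mathcal{I}_D)=0$.

The module ${\rm H}^0_*(\Omega^p)$ is resolved by the truncated Koszul complex, with terms $\ext^qV^*\otimes T(0,-q)$ for $p+1\le q\le8$. Iterated mapping cones now give a free resolution of $I$ with the terms listed in (b). No bidegree occurs in two consecutive steps, so it is minimal.

The generators of bidegree $(6,4)$ are the image of ${\rm H}^0(\PP^7,\Omega^3(4))=\fp$ under $w\mapsto\partial_w\Phi$. The eight cubics $\partial F/\partial x_\sigma$ vanish on $D$ by the chain rule. They are independent, being non-zero with disjoint sets of monomials. So they are the generators of bidegree $(7,3)$. This proves (a).

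Since ${\rm H}^1_*(\mathcal{I}_D)=0$, we have $T/I=\bigoplus_{n\ge0}{\rm H}^0(\cO_D(n))$. This ring is normal because $D$ is. Its depth is $15-5=10$ by the Auslander--Buchsbaum formula. The rest of (c) follows from Theorem~\ref{thm:normal}.
\end{proof}

If $\dim D_c=3$, then generic perfection shows that \eqref{eq:res1} is exact on the fiber over $c$, and the argument above applies there. In degree four, $\pi$ is bijective on global sections. Therefore
\begin{equation}\label{eq:indep}
\dim D_c=3\ \Longrightarrow\ \text{the $70$ forms }\tfrac{\partial F}{\partial c_i}(c,\cdot),\ G_\alpha(c,\cdot)\text{ are a basis of }{\rm H}^0(\mathcal{I}_{D_c}(4)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(d)}]
Since $D$ is Cohen--Macaulay, it is flat over $c$ if and only if $\dim D_c=3$.

Take $\alpha$ proportional to $c_1$. Then $G_\alpha$ is a multiple of $K(c,x^+)-K(c,x^-)$, where $K=F|_{V_+}/c_1$. The five coefficients of $K$ span a space that is stable under permutations of the $\lambda_j$, since these are induced by ${\rm SL}(V_+)\times{\rm SL}(V_-)$. The coefficient of $x_{000}^4$ is a non-zero multiple of $c_2\cdots c_7$ \cite[\S4]{RSSS}, and hence of
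\[
(\lambda_1^2-\lambda_2^2)(\lambda_3^2-\lambda_4^2)(\lambda_5^2-\lambda_6^2).
\]
The permutations of this product span a space of dimension five. They all vanish exactly when four of the $\lambda_j^2$ agree. So this is the condition for $K(c,\cdot)=0$. It defines a union of flats of type $\rA_3$, and all such flats are conjugate. Thus $c$ lies on a flat of type $\rA_3$ if and only if some $G_\beta(c,\cdot)$ is zero. In that case $\dim D_c>3$ by \eqref{eq:indep}.

Suppose that $c$ lies on no such flat. Then no $G_\beta(c,\cdot)$ vanishes on an eigenspace of $k_\beta$, and all components $R_i$ of $R_c$ have type $\rA_1$ or $\rA_2$. By Lemmas~\ref{lem:smooth} and~\ref{lem:split}, the fiber $D_c$ has dimension three away from the sets $X_i=\{x:E_x\cap\fp_i\ne0\}$. After applying an element of $W(\rE_7)$, the space $\fp_i$ consists of the traceless symmetric tensors in $L_r\otimes L_r$, with $r=2$ or $3$. By \eqref{eq:klein}, the set $X_i$ is covered by $\PP(V_\pm)$ and the three-planes $\PP(\ker w\oplus\ker w)$, for non-zero isotropic $w\in L_r$.

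For $r=2$ this gives $\dim X_i\le3$. For $r=3$ the three-planes are parametrized by a conic, so they sweep out an irreducible variety of dimension at most four. The three-plane of $w=\xi_1+\sqrt{-1}\,\xi_2$ is an eigenspace of $k_\beta$ for $\beta=\lambda_1-\lambda_2$. Hence $G_\beta(c,\cdot)$ does not vanish on that variety, and $\dim(X_i\cap D_c)\le3$.
\end{proof}

\section{Quartics over the G\"opel variety}\label{sec:gopel}

Let $B\subset\C[c]$ be the subring generated by the $15$ coefficients of $F$, graded so that these have degree one. It is the coordinate ring of $\mathcal{G}$. We use that $B$ is Gorenstein of dimension $7$, with canonical module $B(-1)$. This is \cite[Theorem 5.1]{RSSS}, whose proof was corrected by Freitag and Salvati Manni \cite{FS}.

The prime ideal of $\cK_3^{\rm gopel}$ in $B[x]$ is $J=I\cap B[x]$. Let $J_n$ be its part of degree $n$ in $x$. Let $\fa_\alpha\subset B$ be the ideal generated by the coefficients of $F_\alpha$, and let $\fa_\alpha^{-1}=\{\rho\in{\rm Frac}(B):\rho\,\fa_\alpha\subset B\}$. Write $\gamma\colon\fh\to{\rm Spec}\,B$ for the natural map, and $U\subset\fh$ for the complement of the flats of type $\rA_3$.

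\begin{theorem}\label{thm:gopel}
\begin{enumerate}
\item[\rm(a)] We have $J_n=0$ for $n\le2$, and
\[
J_3=\bigoplus_\sigma B\,\frac{\partial F}{\partial x_\sigma},\qquad
J_4=\{\delta F:\delta\in{\rm Der}_\C(B)\}\ \oplus\ \bigoplus_{\alpha>0}\fa_\alpha^{-1}F_\alpha .
\]
\item[\rm(b)] For $b_1,\dots,b_6\in B_1$, the Jacobian determinant
\begin{equation}\label{eq:jac}
\det\frac{\partial(b_1,\dots,b_6,F)}{\partial(c_1,\dots,c_7)}
\end{equation}
lies in $J$, and has bidegree $(6,4)$ on $\PP^{14}\times\PP^7$. For every $c\in U$, these determinants span the seven-dimensional space of $H$-invariant quartics containing $D_c$.
\item[\rm(c)] The map $\gamma$ is \'etale on $U$. Over the open set $\gamma(U)$, the ideal $J$ is generated by $J_3$ and $J_4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We use the generators from Theorem~\ref{thm:main}. None has degree less than three in $x$. An element of $J_3$ has the form $\sum\rho_\sigma\,\partial F/\partial x_\sigma$ with $\rho_\sigma\in\C[c]$. The eight cubics have disjoint sets of monomials, and the coefficients of each span $B_1$. So $\rho_\sigma B_1\subset B$. This implies $\rho_\sigma\in B$, since $B$ has depth at least two.

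Next decompose $J_4$ under $H$. An element with the character of $k_\alpha$ is a rational multiple $\rho F_\alpha$. Such a multiple lies in $B[x]$ exactly when $\rho\in\fa_\alpha^{-1}$. An invariant element is $\delta F$, for a derivation $\delta=\sum\rho_i\,\partial/\partial c_i$ of $\C(c)$. It lies in $B[x]$ exactly when $\delta(B)\subset B$. Conversely, every derivation of $B$ extends to the algebraic extension $\C(c)$. So all the listed polynomials vanish on the general fiber $D_c$, and they lie in $J$.

(b) We realize the canonical module of $B$ as the module of regular differential forms \cite{KW}. It is a graded module of rational $7$-forms that contains $db_1\wedge\dots\wedge db_7$ for all $b_i\in B$. It has a generator $\eta$ of degree one. For $b_1,\dots,b_7\in B_1$ we get
\[
db_1\wedge\dots\wedge db_7=\langle b_1,\dots,b_7\rangle\,\eta\qquad\text{with}\quad\langle b_1,\dots,b_7\rangle\in B_6 .
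\]
Write $dc_1\wedge\dots\wedge dc_7=\rho\,\eta$ with $\rho\in\C(c)$. Then $\langle b_1,\dots,b_7\rangle=\rho\det(\partial b_i/\partial c_j)$.

By \eqref{eq:indep}, the differential of $\gamma$ is injective on $U$. The complement of $U$ has codimension three, so these determinants have no common factor. Hence $\rho$ is a polynomial. Both $\langle b_1,\dots,b_7\rangle$ and the determinant have degree $42$ in $c$, so $\rho$ is a non-zero constant. This shows that the coefficients of \eqref{eq:jac} lie in $B_6$. The determinant \eqref{eq:jac} is a combination of the $\partial F/\partial c_i$, so it lies in $J$.

Given $c\in U$, choose $b_1,\dots,b_7$ with non-zero Jacobian at $c$. Omitting one $b_i$ at a time in \eqref{eq:jac} gives seven derivations of $B$ that form a basis of the vector fields on $\fh$ near $c$. Now \eqref{eq:indep} gives the spanning statement.

(c) These seven derivations are linearly independent at $\gamma(c)$. By the Nagata--Zariski--Lipman theorem \cite[Theorem 30.1]{Mat}, a complex variety of dimension seven is smooth at any point where it has seven independent vector fields. As $d\gamma_c$ is injective, $\gamma$ is \'etale at $c$.

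Let $\cO_c$ be the local ring of $\fh$ at $c$, and let $J'\subset J$ be generated by $J_3$ and $J_4$. The ideal $J'\cO_c[x]$ contains the $\partial F/\partial x_\sigma$. It contains the $\partial F/\partial c_i$ by the proof of (b). Flatness gives $\fa_\alpha^{-1}\cO_c=(\fa_\alpha\cO_c)^{-1}$, which contains $1/\alpha$. So $J'\cO_c[x]$ also contains the $G_\alpha$, and hence all of $I$. By faithful flatness, $J'$ and $J$ agree over $\gamma(c)$.
\end{proof}

\section{The cusps of the Satake hypersurface}\label{sec:cusp}

For $\tau$ in the Siegel upper halfspace $\mathfrak{H}_3$ and $z\in\C^3$, the second order theta functions are
\[
x_\sigma(\tau,z)=\sum_{m\in\Z^3,\ m\equiv\sigma\ (2)}t_m,\qquad\text{where}\quad
t_m=\exp\Bigl[\frac{\pi i}{2}m^t\tau m+2\pi i\,m^tz\Bigr].
\]
Put $u_\sigma(\tau)=x_\sigma(\tau,0)$. The variety $\cK_3(2,4)$ is the closure of the image of $\kappa=(u,x)$ in $\PP^7\times\PP^7$. That image is constructible, since $\kappa$ factors through a morphism on the universal abelian threefold of level $(4,8)$. So the Zariski closure and the classical closure agree.

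We recall some standard facts; see \cite[\S3, \S8, Table 3]{RSSS}. The map $\kappa$ is equivariant for ${\rm Sp}_6(\Z)$. This group acts on both factors through one finite group of projective transformations, and $\Gamma_3(2)$ acts through $H$. The image $\mathcal{S}$ of $\cK_3(2,4)$ in the first factor is the Satake compactification of $\mathcal{A}_3(2,4)$. Its $1080$ zero-dimensional cusps form the orbit of $u^0=(1:0:\dots:0)$.

\begin{theorem}\label{thm:cusp}
The fiber of $\cK_3(2,4)$ over $u^0$ is, as a set, the union of the seven quartics
\[
\Delta_\epsilon\,=\,\prod_{\sigma\cdot\epsilon=0}x_\sigma-\prod_{\sigma\cdot\epsilon=1}x_\sigma\,=\,0,\qquad\epsilon\in\F_2^3\setminus\{0\}.
\]
Every bihomogeneous equation of $\cK_3(2,4)$ of degree less than $28$ in $x$ vanishes on $\{u\}\times\PP^7$ for all $1080$ cusps $u$. Hence such equations do not define $\cK_3(2,4)$, even set-theoretically.
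\end{theorem}

The proof follows the principle that limits of theta functions are governed by Delaunay cells, as in \cite{AN}. The cell that matters here is the cube.

\begin{proof}
The binomials $\Delta_\epsilon$ are irreducible and distinct, so they define a reduced hypersurface $Z$ of degree $28$. The last two assertions thus follow from the first.

Fix a complex symmetric matrix $\tau_0$ and $z_0\in\C^3$. Put $\tau=\tau_0+is\,{\rm Id}$ and $z=z_0-\frac{is}{4}(1,1,1)$. Then
\[
t_m(\tau,z)\,=\,t_m(\tau_0,z_0)\exp\Bigl[-\frac{\pi s}{2}\sum_jm_j(m_j-1)\Bigr].
\]
As $s\to\infty$, we get $u\to u^0$ and $x_\sigma\to t_\sigma(\tau_0,z_0)$ for $\sigma\in\{0,1\}^3$. Up to scaling, these limits are the exponentials of all functions of degree at most two on the cube. They are the points of $\Delta_{111}=0$ with non-zero coordinates. The group ${\rm GL}_3(\Z)$ permutes the seven quartics transitively, so $Z$ lies in the fiber.

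This parametrization also shows that $Z$ is preserved by the translations $\tau\mapsto\tau+S$ in ${\rm Sp}_6(\Z)$. It is clearly preserved by $H$. An element of ${\rm Sp}_6(\Z)$ that fixes $u^0$ preserves the stabilizer of $u^0$ in $H/\{\pm1\}$, which is the Lagrangian of sign changes. Modulo $\Gamma_3(2)$, such an element is a product of a translation and an element of ${\rm GL}_3(\Z)$. Hence the stabilizer of $u^0$ preserves $Z$.

For the converse, take a sequence with $\kappa(\tau,z)\to(u^0,x)$. Move each $\tau$ to Siegel's fundamental domain. On a subsequence, this changes $\kappa$ by a fixed projective transformation $g$. Now $Y={\rm Im}\,\tau$ is Minkowski reduced. Its first entry $y_{11}$ tends to infinity, because $u(\tau)$ tends to a zero-dimensional cusp. Then $u(\tau)\to u^0$, so $g$ fixes $u^0$ and preserves $Z$. We may therefore assume that the original sequence is reduced.

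Put $N(m)=\frac\pi2m^tYm$. Reduction theory gives $Y\ge{\rm const}\cdot y_{11}{\rm Id}$, and, in rank three, the unit vectors $e_1,e_2,e_3$ realize the successive minima of $N$. Rescale all $t_m$ so that the largest has modulus one. Then $|t_m|=e^{-q(m)}$ for a quadratic polynomial $q$ with
\begin{equation}\label{eq:par}
q\ge0\ \text{ on }\Z^3,\qquad q(a+k)+q(a-k)=2q(a)+2N(k)\ \text{ for }a,k\in\mathbb{R}^3 .
\end{equation}
Let $m_\sigma$ minimize $q$ in the class $\sigma$. By \eqref{eq:par}, we have $q(m_\sigma+2k)\ge N(k)$ for $k\in\Z^3$. So the other terms of $x_\sigma$ have total modulus at most $\sum_{k\ne0}e^{-N(k)}$, which tends to zero. On a subsequence, the $t_{m_\sigma}$ converge to homogeneous coordinates of $x$.

If two coordinates of $x$ vanish, then $\Delta_\epsilon(x)=0$ for any $\epsilon$ that separates their indices. So assume that at most one vanishes. Let $\sigma$ and $\sigma'=\sigma+e_j$ index non-zero coordinates, and put $d=m_{\sigma'}-m_\sigma$. We claim that eventually $d=\pm e_j$.

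The values $q(m_\sigma)$ and $q(m_{\sigma'})$ are bounded, and the points $\frac12(m_\sigma+m_{\sigma'}\pm e_j)$ are integral. Hence \eqref{eq:par} gives $N(d)\le N(e_j)+O(1)$. The integer vectors $k_\pm=\frac12(e_j\pm d)$ then satisfy
\[
N(k_+)+N(k_-)\,=\,\tfrac12\bigl(N(e_j)+N(d)\bigr)\,\le\,N(e_j)+O(1).
\]
Their sum is $e_j$. So one of them lies outside the span of $e_1,\dots,e_{j-1}$, and has $N\ge N(e_j)$. The other has bounded $N$, so it is eventually zero. This proves the claim.

Choose $\sigma_0$ so that $x_\sigma\neq0$ for all $\sigma\ne\sigma_0+(1,1,1)$. Apply the claim to the edges of the three faces of $\F_2^3$ through $\sigma_0$. It shows that the seven corresponding points $m_\sigma$ are vertices of a translate of the unit cube. Let $m'$ be its eighth vertex. Since $\log t_m$ is quadratic in $m$, the product of the $t_m$ over the four even vertices equals the product over the four odd vertices. Thus $t_{m'}$ has a non-zero limit, and $m'$ is eventually the minimizer in its class. In the limit, the product identity becomes $\Delta_{111}(x)=0$.
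\end{proof}

Two problems remain. We do not know whether $J_3$ and $J_4$ generate $J$ over all of $\mathcal{G}$. Nor do we know whether the bound $28$ is attained, that is, whether $\prod_\epsilon\Delta_\epsilon$ lifts to an equation of $\cK_3(2,4)$.

\begin{thebibliography}{BBFM}
\footnotesize

\bibitem[AN]{AN} V.~Alexeev and I.~Nakamura: {\em On Mumford's construction of degenerating abelian varieties}, Tohoku Math. J. {\bf 51} (1999) 399--420.

\bibitem[BBFM]{BBFM} V.~Benedetti, M.~Bolognesi, D.~Faenzi and L.~Manivel: {\em G\"opel varieties}, {\tt arXiv:2506.22030}.

\bibitem[BV]{BV} W.~Bruns and U.~Vetter: {\em Determinantal Rings}, Lecture Notes in Math. {\bf 1327}, Springer, 1988.

\bibitem[DPSM]{DPSM} F.~Dalla Piazza and R.~Salvati Manni: {\em On the Coble quartic and Fourier--Jacobi expansion of theta relations}, {\tt arXiv:1304.7659}.

\bibitem[FS]{FS} E.~Freitag and R.~Salvati Manni: {\em The G\"opel variety}, Exp. Math. {\bf 28} (2019) 284--291.

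\bibitem[Gee]{Gee} B.~van Geemen: {\em Some equations for the universal Kummer variety}, Trans. Amer. Math. Soc. {\bf 368} (2016) 209--225.

\bibitem[GSM]{GSM} S.~Grushevsky and R.~Salvati Manni: {\em On the Coble quartic}, Amer. J. Math. {\bf 137} (2015) 765--790.

\bibitem[GSW]{GSW} L.~Gruson, S.~Sam and J.~Weyman: {\em Moduli of Abelian varieties, Vinberg $\theta$-groups, and free resolutions}, in ``Commutative Algebra'', 419--469, Springer, 2013, {\tt arXiv:1203.2575}.

\bibitem[HLPS]{HLPS} B.~Hollering, F.~Lotter, D.~Pavlov and B.~Sturmfels: {\em Equations for the universal abelian surface}, {\tt arXiv:2612.13041}.

\bibitem[KW]{KW} E.~Kunz and R.~Waldi: {\em Regular Differential Forms}, Contemp. Math. {\bf 79}, Amer. Math. Soc., 1988.

\bibitem[Mat]{Mat} H.~Matsumura: {\em Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem[RSSS]{RSSS} Q.~Ren, S.~Sam, G.~Schrader and B.~Sturmfels: {\em The universal Kummer threefold}, Exp. Math. {\bf 22} (2013) 327--362, {\tt arXiv:1208.1229}.

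\bibitem[Vin]{Vin} \`E.~B.~Vinberg: {\em The Weyl group of a graded Lie algebra}, Math. USSR-Izv. {\bf 10} (1976) 463--495.

\end{thebibliography}
\end{document}
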